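\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{introtheorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sal}{Sal}

\title{\bfseries The Salvetti Spectral Sequence and the Morava $K$-Theory of Iterated Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

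\begin{document}
\maketitle

\begin{abstract}
Tamaki used the Salvetti complexes of the braid arrangements to construct a spectral sequence converging to $h_*(\Omega^\ell\Sigma^\ell X)$. We determine its abutment when $h$ is Morava $K$-theory at an odd prime $p$ and $X$ is a finite complex with torsion-free homology. At height $n\le 2p-2$, the rank of every Snaith summand is expressed through the cohomology of algebraic complexes with at most $n+1$ terms. At height two we compute this cohomology. The result is a closed formula for $K(2)_*(\Omega^\ell\Sigma^\ell X)$ for every $\ell$ and in every weight.
\end{abstract}

\section{Introduction}

This article carries the calculation of $K(n)_*(\Omega^\ell\Sigma^\ell X)$ by means of configuration spaces from a spectral sequence to its outcome.

\subsection{The Salvetti Spectral Sequence}

For connected $X$, the space $\Omega^\ell\Sigma^\ell X$ is stably the wedge of the spaces
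\[
 D_{\ell,k}X=\mathcal{C}_\ell(k)_+\wedge_{\Sigma_k}X^{\wedge k},
\]
where $\mathcal{C}_\ell(k)$ is the space of little cubes. We call $k$ the weight. Tamaki \cite{Ta} replaced the cubes by a Salvetti complex and obtained, for any homology theory, a spectral sequence
\begin{equation}\label{SSS}
 E^1=\bigoplus_k C_*(\Sal^{(\ell-1)}(\mathcal{A}_{k-1}))\otimes_{\Sigma_k}\tilde h_*(X^{\wedge k})
 \Longrightarrow h_*(\Omega^\ell\Sigma^\ell X).
\end{equation}
For $\ell=2$ he identified it with the Eilenberg--Moore spectral sequence and computed $d^1$.

The difficulty lies in the higher differentials. Take $h=K(n)$ and let $X$ be a sphere. The $E^2$-term is ordinary homology, known from Cohen's work \cite{CLM}. The abutment has been computed in the following cases:
\begin{itemize}
\item $\ell=2$, by Yamaguchi \cite{Ya}, and $\ell=3,4$, by Tamaki \cite{Ta02};
\item $n=1$, by Langsetmo \cite{La};
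\item weight $k=p$, by Brantner, Hahn and Knudsen \cite{BHK}.
\end{itemize}
Ravenel \cite{Ra} proposed a conjectural description in general. The extension to higher weights is posed as a problem in \cite{BHK}.

\subsection{A Complex of Isogenies}\label{complex}

Fix an odd prime $p$. Let $E$ be the Morava $E$-theory of the Honda formal group of height $n$ over $\F$. Put $R=\pi_0E$, with maximal ideal $\mm$, and let $K=E/\mm$ be $2$-periodic Morava $K$-theory.

For $r\ge0$, let $I_r\subset R$ consist of the elements sent into $\mm$ by all power operations, additive or not, of weights $1,\dots,p^r$. Put $I_r=R$ for $r<0$. These ideals have finite colength and form the Witt filtration of \cite{BSY}.

Consider the ring classifying chains $G_0\to\cdots\to G_s$ of deformations of Frobenius of degree $p$. It is an $R$-algebra through $G_0$. Let $C^s$ be its quotient by the sum, over $0<i<s$, of the subrings of functions of the chain with $G_i$ omitted. Then $C^0=R$, each $C^s$ is finite free, and $C^s=0$ for $s>n$ \cite{Re12}. Choose a generator of the module of invariant differentials, and write $e(G_0\to G_1)$ for the derivative of an isogeny. For $d,r\ge0$ define a cochain complex $\KK(d,r)$ of finite groups by
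\begin{gather*}
 \KK(d,r)^s=C^s/I_{r-s}C^s,\\
 (\partial f)(G_0\to\cdots\to G_{s+1})=e(G_0\to G_1)^d\,f(G_1\to\cdots\to G_{s+1}).
\end{gather*}
It vanishes above degree $\min(n,r)$. Set
\[
 \lambda_\ell(r)=\sum_{2d+1-s=\ell}\len H^s(\KK(d,r)).
\]

\subsection{Statement of Results}

With $y^2=1$, put
\[
 P_\ell(X;z)=\sum_{k\ge0}\bigl(\dim\tilde K_0(D_{\ell,k}X)+y\dim\tilde K_1(D_{\ell,k}X)\bigr)z^k .
\]
Write $P_\ell(z)=P_\ell(S^a;z)$ when $a+\ell$ is odd. This is the series of $\Omega^\ell S^{a+\ell}$, and it does not depend on $a$. Let $P^0_\ell=(1-z)^{-1}$ for odd $\ell$ and $P^0_\ell=1+yz$ for even $\ell$.

\begin{introtheorem}[Theorem \ref{main}]
Let $\ell\ge3$. If $n\le2p-2$, then
\begin{equation}\label{formula}
 P_\ell(z)=P_\ell^0\prod_{r\ge1}\left(\frac{1+yz^{p^r}}{1-z^{p^r}}\right)^{\lambda_\ell(r)-\lambda_\ell(r-1)}.
\end{equation}
For every $n$, the formula holds in all weights less than $p^{2p-1}$.
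\end{introtheorem}

Write $[j]=(p^j-1)/(p-1)$. Put $\nu(r)=[r+1]+[r]$ for $r\ge0$ and $\nu(r)=0$ for $r<0$. Define
\[
 L_q(D,r)=\sum_{0\le j<D}\min\bigl(D-j,\ q\,\nu(r-2j)\bigr).
\]

\begin{introtheorem}[Theorem \ref{two}]
For $n=2$ and every odd prime, formula (\ref{formula}) holds for all $\ell\ge1$, with
\begin{align*}
 \lambda_{2d}(r)&=L_1(d+1,r)+L_p(d-1,r-2)-1,\\
 \lambda_{2d+1}(r)&=L_1(d+1,r)+L_p(d,r-2).
\end{align*}
\end{introtheorem}

Corollary \ref{general} extends both theorems to finite complexes with torsion-free homology, and in particular to loop spaces of even spheres.

Our method is to apply a Dieudonn\'e functor before attempting any calculation. This gives a cohomology theory on $E_\infty$-algebras, and the differentials in question become the coboundary of $\KK(d,r)$. The idea that a Dieudonn\'e functor is exact on homology Hopf algebras is due to Goerss, Lannes and Morel \cite{GLM,Go}, who used it for the ordinary homology of infinite loop spaces. Our use of the Koszul resolution follows Rezk \cite{Re12,Re13} and Behrens--Rezk \cite{BR}. Its relevance to configuration spaces was shown in \cite{BHK}. The Witt filtration is studied in \cite{Re26b,Tac}, and we claim no priority for the auxiliary facts about it in \S\ref{witt}.

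We recall the Dieudonn\'e functor in \S\ref{curves} and prove its exactness in \S\ref{bar}. The general formula is proved in \S\ref{koszul} and evaluated at height two in \S\ref{heighttwo}. The cases left open are listed in \S\ref{remarks}.

\section{Curves on Hopf Algebras}\label{curves}

A Hopf algebra will be a bicommutative $\Z/2$-graded Hopf algebra over $\F$ with an additional weight grading, for which it is connected and of finite type. Since $p$ is odd, it splits naturally as $H=\Lambda(O)\otimes H^{\ev}$. Here $O$ is the space of odd primitives and $H^{\ev}$ is even. By Borel's theorem, $H^{\ev}$ is a tensor product of polynomial algebras and polynomial algebras truncated at powers of $p$. A Hopf algebra is free over any Hopf subalgebra. See \cite{MM,Go}.

\begin{definition}
Let $W_m(H)$ be the convolution group of graded algebra maps $H\to\F[z]/(z^{m+1})$, where $z$ is even of weight one. Its elements are called curves.
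\end{definition}

This is a form of the Dieudonn\'e module of the dual of $H$. It is a finite abelian $p$-group and depends only on $H^{\ev}$.

\begin{lemma}\label{curvelemma}
\begin{enumerate}
\item If $H'\to H$ induces an injection $H'^{\ev}\to H^{\ev}$, then $W_m(H)\to W_m(H')$ is onto.
\item Put $w_m=\len W_m(H)$, and let $o_m$ be the dimension of $O$ in weight $m$. The Poincar\'e series of $H$ is
\[
 \prod_{m\ge1}(1+yz^m)^{o_m}(1-z^m)^{w_{m-1}-w_m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $H'\subset H$ are even. Take $x\notin H'$ of least weight $k$. Its reduced coproduct lies in $H'\otimes H'$. Hence it generates over $H'$ a Hopf subalgebra which is either polynomial on $x$, or has a single relation $x^{p^b}=c$ with $c\in H'$. In the first case send $x$ to zero. In the second, if the given curve sends $c$ to $\gamma z^{kp^b}$, send $x$ to $\gamma z^k$. Now repeat.

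(2) A generator of weight $k$ truncated at height $p^b$, with $b\le\infty$, contributes $1$ to $w_m$ exactly when $k\le m<kp^b$. It contributes $(1-z^{kp^b})/(1-z^k)$ to the series.
\end{proof}

\section{Configuration Spaces and Bar Constructions}\label{bar}

Let $\mathcal{C}$ be the $\infty$-category of weight graded $K(n)$-local commutative $E$-algebras $A$ such that $A(0)=E$ and each $A(k)$ is a finite $E$-module. It has zero object $E$. The cofibre of $A\to A'$ is $A'\otimes_AE$, and suspension is the bar construction $\B A=E\otimes_AE$. The functor $K_*A=\pi_*(K\otimes_EA)$ is symmetric monoidal because $p$ is odd. Thus $K_*\B^jA$ is a Hopf algebra for $j\ge2$. We abbreviate $W_m(K_*\B^jA)$ to $W_m(\B^jA)$.

Let $U=E\oplus V$ be the trivial algebra on $V=\Sigma^{-1}E$, with $V$ in weight one. The following model is well known; see \cite{AK,Ku}.

\begin{lemma}\label{model}
If $a+\ell$ is odd, then $(\B^\ell U)(k)$ is the $E$-linear dual of $E\wedge D_{\ell,k}S^a$. In particular $K_*\B^\ell U$ has Poincar\'e series $P_\ell(z)$.
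\end{lemma}

\begin{proof}
For a finite pointed set $S$, the reduced tensor $S\otimes U$ has weight $k$ part $(S^{\wedge k}/\text{fat diagonal})\wedge_{\Sigma_k}V^{\otimes k}$, naturally in $S$. Taking for $S$ a simplicial $\ell$-sphere gives
\[
 (\B^\ell U)(k)\simeq F(\mathbb{R}^\ell,k)^+\wedge_{\Sigma_k}V^{\otimes k},
\]
where $F(\mathbb{R}^\ell,k)^+$ is the compactified configuration space. By Atiyah duality its dual is $F(\mathbb{R}^\ell,k)_+\wedge_{\Sigma_k}(\Sigma^{1-\ell}E)^{\otimes k}$. Finally $\Sigma^{1-\ell}E\simeq E\wedge S^a$ as $E$-modules.
\end{proof}

\begin{proposition}\label{exact}
Let $A\to A'\to A''$ be the double suspension of a cofibre sequence in $\mathcal{C}$. Then $W_m(A'')\to W_m(A')\to W_m(A)$ is exact.
\end{proposition}

\begin{proof}
Let $N$ and $H$ be the Hopf kernel and cokernel of $K_*A\to K_*A'$. The kernel of the second map is $W_m(H)$. By Lemma \ref{curvelemma} it suffices to prove that $H^{\ev}\to K_*A''$ is injective.

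The bar spectral sequence for $A''=A'\otimes_AE$ is a spectral sequence of Hopf algebras, finite in each weight. By change of rings \cite{MS},
\[
 E^2=\Tor^{K_*A}(K_*A',\F)=H\otimes\Tor^N(\F,\F).
\]
We pass to the dual spectral sequence, in which $d_i$ raises filtration by $i$. Put $H_0=(H^{\ev})^*$, which lies in filtration zero. We must show that $H_0$ consists of permanent cycles.

We claim that for each $i\ge2$ there is a decomposition of Hopf algebras
\[
 E_i=H_0\otimes\Lambda(O_i)\otimes\F[Z]/\mathfrak{z}_i
\]
of the following kind, parity being that of total degree.
\begin{itemize}
\item $O_i$ consists of odd primitives of filtration at most $1$.
\item $Z$ consists of even primitives of filtration $1$ or $2$.
\item $\mathfrak{z}_i$ is generated by powers $x^{p^b}$, of filtration at most $i$, of some members $x$ of a homogeneous basis of $Z$. We call these members truncated.
\end{itemize}
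For $i=2$ this follows from Borel's theorem for $N$, with $\mathfrak{z}_2=0$.

Assume the claim for $i$. There are no odd primitives of filtration at least $2$. So $d_i$ vanishes on $Z$. It also vanishes on $H_0$, since a nonzero value of least weight would be an odd primitive of filtration $i$.

Next, $d_i$ takes $O_i$ to even primitives of filtration $i$ or $i+1$. These are combinations of nonzero powers $x^{p^b}$ of basis elements. Only untruncated $x$ can occur, because the nonzero powers of a truncated one have filtration less than $i$. The filtration of $x^{p^b}$ is $p^b$ or $2p^b$, and so it determines both $b$ and the filtration of $x$. Since $i$ and $i+1$ have opposite parities, they involve different generators.

We can therefore change bases in $O_i$ and among the untruncated generators so that the following holds: $d_i$ sends some basis elements of $O_i$ to powers $x^{p^b}$ of distinct untruncated generators, and sends the others to zero. These powers form a regular sequence and $(E_i,d_i)$ is their Koszul complex. Its cohomology has the required form. This proves the claim, and with it the survival of $H_0$.
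\end{proof}

Applying this along a Puppe sequence, we see that the functors $W_m(\B^j-)$, $j\ge2$, take cofibre sequences to long exact sequences.

\section{The Koszul Complex}\label{koszul}

\subsection{Power Operations}

Let $\PP$ be the free algebra functor, let $\TT$ be its algebraic approximation, and let $\TT(x)$ be the free $\TT$-algebra on an even class of weight one. Let $\OO_r$ classify deformations of Frobenius of degree $p^r$, with source and target maps $\sigma,\tau:R\to\OO_r$. Its rank over $\sigma$ is the number of subgroups of order $p^r$ in $(\mathbb{Q}_p/\Z_p)^n$. We use the following results.
\begin{enumerate}
\item[(P1)] If $Y$ is finite free, then $\pi_*\PP Y=\TT(\pi_*Y)$ is a free graded commutative algebra, finite free in each weight. Its module of indecomposables is free on $\pi_*Y$ over a ring of operations $\Delta=\bigoplus\Delta[r]$. Here $\Delta[r]$ preserves parity and multiplies weights by $p^r$ \cite{Re09}, \cite[\S2]{BR}.
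\item[(P2)] Suspension identifies $\Delta$ in degree $-1$ with the ring $\Gamma$ of additive operations in degree $0$. In every degree $\Delta$ is isomorphic to $\Gamma$ as a graded ring under $R$. The dual of $\Gamma[r]$ is $\OO_r$, with left and right $R$-actions $\sigma$ and $\tau$. The $\Gamma$-module $\tilde E^0(S^{2d})\cong R$ has structure map $R\to\OO_1$, $b\mapsto e^d\tau(b)$ \cite{St,Re09}, \cite[\S2]{BR}.
\item[(P3)] The trivial $\Gamma$-module $\bar R$ has a Koszul resolution $\Gamma\otimes_RC_s$, where $C_s$ is dual to $C^s$ and has weight $p^s$. Applying $\Hom_\Gamma(-,\tilde E^0(S^{2d}))$ gives the complex $(C^*,\partial)$ of \S\ref{complex} \cite{Re12,Re13}.
\item[(P4)] The dual of the Hopf algebra $\TT(x)/\mm$ is a polynomial algebra \cite[Theorem 1.1]{St}.
\item[(P5)] For $b\in R$ define $\varphi_b(\theta)=\theta(b)\bmod\mm$. Then $b\mapsto\varphi_b$ is a bijection from $R$ to the set of $R$-algebra maps $\TT(x)\to\F$ \cite[Theorem 3.4]{BSY}, \cite{Re26a}.
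\end{enumerate}

By definition, $b\in I_r$ means that $\varphi_b$ vanishes in weights $1,\dots,p^r$. The algebra $\TT(x)$ is polynomial on generators whose weights are powers of $p$. So (P5) gives $\bigcap I_r=0$ and
\begin{equation}\label{points}
 W_m(\TT(x)/\mm)\cong R/I_r\qquad(p^r\le m<p^{r+1}).
\end{equation}
Weights multiply under composition of operations, so in $\OO_1$ we have
\begin{equation}\label{shift}
 \tau(I_r)\subset\sigma(I_{r-1})\OO_1 .
\end{equation}

\subsection{The Spectral Sequence}

\begin{proposition}\label{ss}
Let $p^r\le m<p^{r+1}$. There is a spectral sequence with
\[
 E_2^{s,2d+1}=H^s(\KK(d,r)),\qquad E_2^{s,2d}=0,\qquad d_i:E_i^{s,j}\to E_i^{s+i,j+i-1},
\]
converging to $W_m(\B^{j-s}U)$ for $j-s\ge3$. We have $d_i=0$ unless $i\equiv1\pmod{2p-2}$.
\end{proposition}

\begin{proof}
Let $X_\bullet\to U$ be the monadic resolution. Thus $X_s=\PP(\bar\PP^sV)$, where $\bar\PP$ is the augmentation ideal of $\PP$. Each degeneracy is $\PP$ applied to the inclusion of a summand. Hence the skeleta of the realization have cofibres $\B^s\PP(N_s)$, where $N_s$ is the nondegenerate summand of $\bar\PP^sV$. As $N_s$ lies in weights greater than $s$, the filtration is finite in weights at most $m$. By Proposition \ref{exact} we get the usual skeletal spectral sequence
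\[
 E_2^{s,j}=H^s\bigl(W_m(\B^jX_\bullet)\bigr).
\]
It is defined for $j-s\ge2$ and converges for $j-s\ge3$.

\emph{Free algebras.} Let $X=\PP Y$ with $Y$ finite free in each weight, and let $QX$ be the indecomposables of $\pi_*X$. Write $\Map(X,E)$ for the space of algebra maps which ignore weights, based at the augmentation. A map $f:\B^jX\to E$ defines a curve, which sends a class $c$ of weight $k$ to $f_*(c)z^k$. Since products vanish in $\tilde E^*(S^j)$, this gives a natural homomorphism
\begin{equation}\label{onto}
 \Hom_\Delta(QX,\tilde E^*(S^j))=\pi_j\Map(X,E)\longrightarrow W_m(\B^jX).
\end{equation}

Now $\B^jX=\PP(\Sigma^jY)$ is a tensor product over a basis of $Y$. An odd generator of $\Sigma^jY$ contributes zero to both sides of (\ref{onto}). An even generator of weight $k$ contributes, by (\ref{points}), the projection $R\to R/I_{\lfloor\log_p(m/k)\rfloor}$. Thus (\ref{onto}) is onto and we know its kernel.

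Every weight preserving $\Delta$-linear map $QX'\to QX$ is induced by a map of free algebras, so such maps respect this kernel. It follows that $W_m(\B^jX)$ is an additive functor of the weight graded free $\Delta$-module $QX$. It depends only on the part of $QX$ with the parity of $j$.

\emph{The $E_2$-term.} The simplicial algebra $\pi_*X_\bullet$ resolves $\pi_*U$, which is exterior on one odd generator. All these algebras are free graded commutative. We claim that $QX_\bullet\to\pi_*V$ is a weak equivalence. If it is one in weights less than $k$, then it is a homotopy equivalence of simplicial $R$-modules there. Its $i$-th symmetric powers, for $i\ge2$, are then equivalences in weight $k$. Filtering by powers of the augmentation ideal gives the claim in weight $k$.

So the even part of $QX_\bullet$ is a contractible complex of $\Delta$-modules. The part of degree $-1$ is a free $\Gamma$-resolution of $\bar R$, and is homotopy equivalent to the Koszul resolution, compatibly with weights. We may evaluate our additive functor on the latter. For $j=2d+1$, facts (P2) and (P3) give exactly $\KK(d,r)$.

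\emph{Sparseness.} The resolution and its skeleta arise from the same construction in spectra, by smashing with $E$ and localizing. Hence the Adams operations $\psi^\zeta$, for $\zeta\in\mu_{p-1}\subset\Z_p^\times$, act on the spectral sequence, compatibly with (\ref{onto}). They act by $\zeta^d$ on $\pi_{2d}E$. They act trivially on $R$ and on the rings $\OO_i$, and hence on $\Gamma$.

On the degree $-1$ part of $QX_\bullet$, the operation $\psi^\zeta$ is therefore a $\Gamma$-linear chain map covering the identity of $\bar R$. It is homotopic to the identity. So $\psi^\zeta$ acts on $E_2^{s,2d+1}$ by $\zeta^d$. A nonzero $d_i$ has $i$ odd and raises $d$ by $(i-1)/2$, which must then be divisible by $p-1$.
\end{proof}

\begin{theorem}\label{main}
Let $\ell\ge3$. Formula (\ref{formula}) holds if $n\le2p-2$. For every $n$ it holds modulo $z^{p^{2p-1}}$.
\end{theorem}

\begin{proof}
The first possible differential in Proposition \ref{ss} is $d_{2p-1}$, and the $E_2$-term lies in $0\le s\le\min(n,r)$. If $\min(n,r)\le2p-2$, we conclude that
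\[
 w_m=\len W_m(\B^\ell U)=\lambda_\ell(r)\qquad(p^r\le m<p^{r+1}).
\]

Apply Lemma \ref{curvelemma}(2) to $K_*\B^\ell U$ and put $y=-1$. By Lemma \ref{model}, the result is the generating function of the Euler characteristics of the finite complexes $D_{\ell,k}S^a$. These can be computed rationally. The rational homology of $\Omega^\ell S^{a+\ell}$ is free graded commutative on its bottom class, so
\[
 \prod_{m\ge1}(1-z^m)^{o_m+w_{m-1}-w_m}=(1-z)^{\pm1}.
\]
Hence $o_m=w_m-w_{m-1}$ for $m\ge2$. The factor with $m=1$ is $P^0_\ell$, and the formula follows.
\end{proof}

The proof shows that the exponent in (\ref{formula}) counts the exterior generators of $K_*\B^\ell U$ in weight $p^r$. For $\ell=1$ we have $P_1=P_1^0$. For $\ell=2$, Yamaguchi's calculation \cite{Ya} gives (\ref{formula}) with exponent $1$ for $r\le n$ and $0$ for $r>n$.

\begin{example}
For $n=1$, the complex $\KK(d,r)$ is $p^d:\Z/p^{r+1}\to\Z/p^r$. The exponent in (\ref{formula}) is $1$ for $r\le\lfloor\ell/2\rfloor$ and $0$ afterwards.
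\end{example}

\begin{corollary}\label{general}
Let $\ell\ge2$, and let $X$ be a connected finite complex with $H_*(X;\Z_{(p)})$ free. Choose a homogeneous basis $\{\xi\}$ of the free graded Lie algebra on $\tilde H_*(\Sigma^{\ell-1}X;\mathbb{Q})$, and let $k(\xi)$ be the bracket length. Then
\[
 P_\ell(X;z)=\prod_{|\xi|\ \mathrm{even}}P_\ell(z^{k(\xi)})\prod_{|\xi|\ \mathrm{odd}}P_{\ell-1}(z^{k(\xi)}).
\]
\end{corollary}

\begin{proof}
The module $E\wedge X$ is free and determines $E\wedge D_{\ell,k}X$. So we may replace $X$ by a wedge of spheres with the same homology. Take the $\xi$ to be the basic products, including the self-brackets of the odd ones.

Each $\xi$ gives a Browder bracket $S^{|\xi|-\ell+1}\to\Sigma^\infty D_{\ell,k(\xi)}X$. Extend it to the free $E_\ell$-algebra if $|\xi|$ is even, and to the free $E_{\ell-1}$-algebra if $|\xi|$ is odd. Multiply these maps together. By Cohen's theorem \cite[III]{CLM}, both source and target have as mod $p$ homology the free graded commutative algebra on the same admissible operations on the $\xi$, and the map matches these generators. We obtain a weight preserving $p$-local equivalence. This is the graded form of the Hilton--Milnor and Serre splittings.
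\end{proof}

\section{The Calculation at Height Two}\label{heighttwo}

From now on $n=2$, $R=\Z_p[[u]]$ and $\OO=\OO_1$. We express $H^0$ and $H^2$ of $\KK(d,r)$ as two instances of a single colength, which we then find by leading terms.

\subsection{The Witt Filtration}\label{witt}

\begin{lemma}\label{ideals}
For $r\ge0$ we have $(I_r:p)=I_{r-1}$, and $I_{r-1}/I_r$ is cyclic of length $[r+1]$. There are elements $g_j$ and units $\varepsilon_r$ of $R$ with $g_0=1$, $g_1=u$ and
\[
 g_{r+1}=u^{p^r}g_r+\varepsilon_r\,p\,g_{r-1}\quad(r\ge1),\qquad
 I_r=(g_{r+1},pg_r)=(g_{r+1},g_{r+2}).
\]
\end{lemma}

\begin{proof}
We have $\varphi_{pb}(\theta)=\varphi_b(\mathsf{V}\theta)^p$, where $\mathsf{V}$ is the Verschiebung of $\TT(x)/\mm$. By (P4), $\mathsf{V}$ maps weight $pk$ onto weight $k$. This proves the first assertion.

By (P5) and (P2),
\[
 I_{r-1}/I_r\cong\Hom_R(\Delta[r],\F)\cong\OO_r/\sigma(\mm)\OO_r,
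\]
with $R$ acting through $\tau$. A deformation of Frobenius is determined by its source and target, so $\tau$ maps onto the last ring. Its dimension is $[r+1]$. Therefore $I_{r-1}/I_r\cong\F[u]/(u^{[r+1]})$.

Suppose inductively that $I_{r-1}=(g_r,pg_{r-1})$ and $I_{r-2}=(g_{r-1},g_r)$. Multiplication by $p$ embeds $I_{r-2}/I_{r-1}$ in $I_{r-1}/I_r$. Thus $pg_{r-1}$ generates the submodule of length $[r]$, which is $u^{p^r}(I_{r-1}/I_r)$. Hence $g_r$ generates $I_{r-1}/I_r$, and for some unit $\varepsilon_r$ the displayed element $g_{r+1}$ lies in $I_r$.

We have $g_{r+1}\equiv u^{[r+1]}\pmod p$ and $(g_{r+1},g_r)=I_{r-1}$. So the ideal $(g_{r+1},pg_r)\subset I_r$ has colength $[r+1]+\len R/I_{r-1}$, and it equals $I_r$.
\end{proof}

The square of Frobenius on the Honda group is $[p]$. Passing to the dual isogeny therefore defines an involution $w$ of $\OO$ which exchanges $\sigma$ and $\tau$. Put $e'=w(e)$, so that $ee'=p$.

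The equation $e=0$ says that $p=0$ and the isogeny is Frobenius. Hence $\sigma$ induces $R/p\cong\OO/e$, and $\tau(u)\equiv\sigma(u)^p\pmod e$. Together with the conjugate statement, this shows that $\OO$ is regular with parameters $e,e'$, and that
\begin{equation}\label{parameters}
 \sigma(u)=\alpha e'+\beta e^p,\qquad\tau(u)=\alpha'e+\beta'e'^{\,p}
\end{equation}
for units $\alpha,\beta,\alpha',\beta'$. Put $S_r=\sigma(I_r)\OO$ and $T_r=\tau(I_r)\OO$. By (\ref{parameters}),
\[
 \OO/S_0=\F[e]/(e^{p+1}),\qquad\OO/T_0=\F[e']/(e'^{\,p+1}).
\]

\begin{lemma}\label{key}
For $r\ge0$ we have $(T_r:e^2)=S_{r-1}$.
\end{lemma}

\begin{proof}
Let $\mathbb{E}_T$ be the colimit of the modules $\OO/T_r$ along multiplication by $p$. By Lemma \ref{ideals} and flatness, the maps are injective and each term is a complete intersection, so has simple socle. Also $\bigcap T_r=0$. Thus $\mathbb{E}_T$ is a faithful essential extension of $\F$. By Matlis duality it is the injective hull, and its endomorphism ring is $\OO$. The same holds for the analogous module $\mathbb{E}_S$, and we identify the two.

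By (\ref{shift}) and its conjugate, there are projections $\OO/T_r\to\OO/S_{r-1}$ and $\OO/S_r\to\OO/T_{r-1}$. On the colimits they induce multiplication by elements $\delta$ and $\delta'$ of $\OO$. Comparing kernels gives
\[
 (T_r:\delta)=S_{r-1},\qquad(S_r:\delta')=T_{r-1}.
\]
The composite $\OO/T_r\to\OO/T_{r-2}$ induces multiplication by $p^2$. So up to units $\delta=e^ie'^{\,j}$ and $\delta'=e^{2-i}e'^{\,2-j}$, with $0\le i,j\le2$.

The case $r=0$ says $\delta\in T_0$ and $\delta'\in S_0$, that is,
\[
 pi+j\ge p+1,\qquad p(2-j)+2-i\ge p+1 .
\]
Hence $(i,j)$ is $(1,1)$ or $(2,0)$. The first would give $S_0=(T_1:p)=T_0$, which is false because $e^2\in T_0\setminus S_0$.
\end{proof}

\subsection{Two Quotients of $\OO$}

For $q\in\{1,p\}$ define an $R$-module structure on $\OO$ and a submodule $Z$ as follows.
\begin{itemize}
\item If $q=1$, let $R$ act through $\tau$ and put $Z=\bigoplus_{0\le c<p}\tau(R)e'^{\,c}$.
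\item If $q=p$, let $R$ act through $\sigma$ and put $Z=\sigma(R)$.
\end{itemize}
In each case $M_q=\OO/Z$ is free of rank $q$. Let $J_D\subset M_q$ be the image of $e^D\OO$, and put
\[
 \mu_q(D,r)=\len M_q/(J_D+I_rM_q).
\]

\begin{lemma}\label{ends}
The groups $H^0(\KK(d,r))$ and $H^2(\KK(d,r))$ have lengths $\mu_1(d+2,r)$ and $\mu_p(d,r-2)$. The Euler characteristic of $\KK(d,r)$ is $1$.
\end{lemma}

\begin{proof}
Since $e'$ generates $\OO$ over $\tau(R)$, the projection $\kappa:\OO\to M_1\cong R$ defines a perfect pairing on $\OO$. In particular $f\in T_r$ if and only if $\kappa(f\OO)\subset I_r$. By Lemma \ref{key},
\[
 \partial b=0\iff e^d\tau(b)\in S_{r-1}\iff e^{d+2}\tau(b)\in T_r\iff bJ_{d+2}\subset I_r .
\]
So $H^0$ is the annihilator of $J_{d+2}$ in the Gorenstein ring $R/I_r$. It has the same length as $R/(J_{d+2}+I_r)$.

Restriction to chains consisting of an isogeny followed by its dual gives a surjection $C^2\to\OO/\sigma(R)$. Both modules are free of rank $p$, so it is an isomorphism, as in \cite{Re13}. Under it $\partial f=e^dw(f)$ for $f\in C^1$. This gives $H^2$.

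The ranks of $C^0,C^1,C^2$ are $1,p+1,p$. By Lemma \ref{ideals}, the generating function of $\len R/I_r$ is $(1-z)^{-2}(1-pz)^{-1}$. Its product with $1-(p+1)z+pz^2$ is $(1-z)^{-1}$.
\end{proof}

Fix an irrational number $\rho$ with $2<\rho<3$. Define a valuation on $R$ by
\[
 v\Bigl(\sum c_iu^i\Bigr)=\min_i\bigl(\rho\operatorname{ord}_pc_i+i\bigr).
\]
Its values are the distinct numbers $\rho j+i$ with $i,j\ge0$. The colength of an ideal is the number of values it misses. Since $\nu(r)-\nu(r-2)>\rho$ for $r\ge2$, we have:
\begin{equation}\label{decreasing}
 \rho j+\nu(r-2j)\ \text{ is decreasing in $j$ for }0\le 2j\le r.
\end{equation}

\begin{lemma}\label{valuesI}
The values of $I_r$ are the numbers $\rho j+i$ with $i\ge\nu(r-2j)$.
\end{lemma}

\begin{proof}
This is clear for $r\le0$. For $r\ge1$ it suffices to prove that $I_r$ and $pI_{r-2}$ have the same values with $j\ge1$. Indeed, the missing values with $j=0$ then form an initial segment, of length $\len I_{r-2}/I_r=\nu(r)$, and induction finishes the proof.

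For $r=1$ we have $v(g_2)=\rho$, as required. Let $r\ge2$. The ideals
\[
 I_r=(u^{p^r}g_r+\varepsilon_rpg_{r-1},\ pg_r),\qquad pI_{r-2}=(pg_{r-1},\ pg_r)
\]
agree modulo elements of value greater than $p^r$. Consider the values with $j\ge1$ missed by $pI_{r-2}$, and the minimal generators of its set of values under addition of $1$ and $\rho$. By induction and (\ref{decreasing}), all of these are less than
\[
 2\rho+\nu(r-2)<6+p^{r-1}\le p^r .
\]
The two ideals therefore have the same values with $j\ge1$.
\end{proof}

\begin{proposition}\label{colength}
We have $\mu_q(D,r)=L_q(D-1,r)$.
\end{proposition}

\begin{proof}
Write $M=M_q$. Since $J_0=J_1=M$, we may assume $D\ge1$.

\emph{The colength of $J_D$.} By (\ref{parameters}), the map $Z/pZ\to\OO/e=\F[[e']]$ is an isomorphism. It follows that $Z\cap e^j\OO=p^jZ$. The image of this group in $e^j\OO/e^{j+1}\OO$ has colength $j$. Summing over $j<D$ gives $\len M/J_D=\binom D2$.

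It also follows that $M/pM\cong e\OO/p\OO=e\F[[e]]$, where $u$ acts as a unit times $e^q$. The image of $J_D$ is $e^D\F[[e]]$, of colength $D-1$. We have $pJ_{D-1}\subset J_D$ because $e$ divides $p$. Comparing lengths gives
\begin{equation}\label{saturation}
 J_D\cap pM=pJ_{D-1}.
\end{equation}

\emph{The values of $J_D$.} The classes $f_1,\dots,f_q$ of $e,\dots,e^q$ form a basis of $M$. Put $v(\sum b_cf_c)=\min(qv(b_c)+c)$. The values are the distinct numbers
\[
 \langle j,x\rangle=q\rho j+x\qquad(j\ge0,\ x\ge1),
\]
and again colengths count missing values. An element of value $\langle0,x\rangle$ has $e$-adic order $x$ modulo $p$.

We show by induction on $D$ that $v\ge D$ on $J_D$, and that there are $f_x\in J_x$ of value $x$ for all $x<D+q$. These are already defined for $x\le q$. For $q<x<D+q$, choose $f_x\in J_x$ congruent to $uf_{x-q}$ modulo $p$. By (\ref{saturation}) the difference lies in $pJ_{x-q-1}$. Its value is at least $q\rho+x-q-1>x$, so $v(f_x)=x$. Now $J_D$ is generated by $f_D,\dots,f_{D+q-1}$ and $pJ_{D-1}$, which completes the induction.

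We have $p^jf_x\in J_D$ whenever $x\ge D-j$. Exactly $\binom D2$ values remain. So the values of $J_D$ are the $\langle j,x\rangle$ with $x\ge D-j$. By Lemma \ref{valuesI}, those of $I_rM$ are the $\langle j,x\rangle$ with $x>q\nu(r-2j)$.

\emph{The sum.} Suppose that $\langle j,x\rangle$ is a value of both submodules and $\langle j',x'\rangle$ is a value of neither. If $j\ge j'$, then
\[
 \langle j,x\rangle\ge(q\rho-1)j+D\ge(q\rho-1)j'+D>\langle j',x'\rangle .
\]
If $j<j'$, then $\nu(r-2j')>0$ and (\ref{decreasing}) gives
\[
 \langle j,x\rangle>q(\rho j+\nu(r-2j))\ge q(\rho j'+\nu(r-2j'))\ge\langle j',x'\rangle .
\]
Thus every common value exceeds every value missed by both.

Let $f\in J_D$ and $g\in I_rM$. If $v(f)\ne v(g)$, then $v(f+g)$ is one of these two values. Otherwise $v(f+g)$ is at least a common value. So $J_D+I_rM$ misses exactly the values missed by both summands. These are the $\langle j,x\rangle$ with $1\le x\le\min(D-1-j,\,q\nu(r-2j))$, and there are $L_q(D-1,r)$ of them.
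\end{proof}

\begin{theorem}\label{two}
For $n=2$, formula (\ref{formula}) holds for all $\ell\ge1$, with
\begin{align*}
 \lambda_{2d}(r)&=L_1(d+1,r)+L_p(d-1,r-2)-1,\\
 \lambda_{2d+1}(r)&=L_1(d+1,r)+L_p(d,r-2).
\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{ends} and Proposition \ref{colength}, the groups $H^0$ and $H^2$ of $\KK(d,r)$ have lengths $L_1(d+1,r)$ and $L_p(d-1,r-2)$. The length of $H^1$ is one less than their sum. The number $\lambda_{2d}(r)$ is the length of $H^1(\KK(d,r))$. The number $\lambda_{2d+1}(r)$ is the sum of the lengths of $H^0(\KK(d,r))$ and $H^2(\KK(d+1,r))$.

Since $2\le2p-2$, Theorem \ref{main} applies for $\ell\ge3$. Finally $\lambda_1(r)=1$ and $\lambda_2(r)=\min(r,2)$, which give the known series $P_1$ and $P_2$.
\end{proof}

For large $r$ we obtain $\lambda_\ell(r)=\lfloor(\ell+1)^2/4\rfloor$. In particular the product (\ref{formula}) is finite, and $P_\ell(z)$ is a rational function.

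\begin{example}
For $n=2$, the exponents in (\ref{formula}) for $r=1,2,\dots$ are as follows, for every odd $p$.
\[
 \begin{array}{c|cccc}
  \ell&2&3&4&5\\\hline
  \text{nonzero exponents}&1,1&1,2&2,2,1,1&2,3,1,2
 \end{array}
\]
For general $\ell$ the first exponent is $\min(\lfloor\ell/2\rfloor,p+1)$, in agreement with \cite{BHK}.

The mod $p$ homology of the fourfold loop space of an odd sphere has two generators of each parity in weight $p$, and four of each parity in weight $p^2$ \cite{CLM}. So for $\ell=4$ the higher differentials of (\ref{SSS}) vanish below weight $p^2$, and have total rank two in weight $p^2$. The same comparison gives their total rank for every $\ell$ and every weight.
\end{example}

\section{Concluding Remarks}\label{remarks}

One would like a closed formula at every height and every prime. Our results fall short of this in three respects.

First, when $n\ge2p-1$ and the weight is at least $p^{2p-1}$, Proposition \ref{ss} leaves room for differentials, beginning with $d_{2p-1}$. We have not decided whether they occur.

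Second, for $n\ge3$ we have reduced the problem to the finite complexes $\KK(d,r)$, but we have not evaluated their cohomology. The answers at heights one and two suggest that, for large $r$, the number $\lambda_\ell(r)$ is the coefficient of $x^{\ell-1}$ in $(1-x)^{-n}(1-x^2)^{-1}$. This is only a conjecture. We have also not matched our formula with the presentation proposed in \cite{Ra}, and make no claim about that presentation.

Third, the prime $2$ is excluded, because the argument of \S\ref{bar} needs $K$ to be commutative.

\end{document}
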